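\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ord}{\mathrm{ord}}

\title[A short proof for the minimal volume $1/42$]{A Short Proof of the Minimal Volume Theorem for Stable Surface Pairs with a Zero-Dimensional Non-klt Center on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Liu and W.~Shao proved that a normal stable surface pair whose reduced boundary contains a zero-dimensional non-klt center has volume at least $\frac1{42}$, that exactly one pair has this volume, and that $\frac1{42}$ is an infinite accumulation point of volumes of normal stable surfaces. We give a short proof of all three statements. It uses neither the theory of complements nor any classification of log del Pezzo surfaces. The bound comes from a congruence for the self-intersection of a boundary curve, and the uniqueness from restricting the log canonical ring to the boundary.
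\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$. By a \emph{stable pair} we mean a normal projective log canonical (lc) surface pair $(X,B)$ with $K_X+B$ ample. Its \emph{volume} is $(K_X+B)^2$.

The least volume has been found in several classes of stable pairs. It is $\frac1{462}$ when $B$ is reduced and nonzero \cite{AL19a,LS23}. It is $\frac1{825}$ when $B=0$ and $X$ is not klt, and this number is also the first accumulation point of the volumes with $B=0$ \cite{LL23}. Alexeev and W.~Liu \cite{AL19b} produced accumulation points of every finite order. Shao \cite{Sha26} then obtained accumulation points of infinite order from zero-dimensional non-klt centers on the boundary. Following \cite{LSh26}, we write
\begin{itemize}
\item $\cS'(2,\{0,1\})$ for the set of stable pairs $(X,B)$ such that $B$ is reduced and contains a zero-dimensional non-klt center of $(X,B)$;
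\item $\Vol(2,\{0\})$ for the set of volumes of stable pairs with $B=0$;
\item $\Vol^{(k)}(2,\{0\})$ for its $k$-th derived set, and $\Vol^{(\infty)}(2,\{0\})$ for the intersection of these sets over all $k\geq1$.
\end{itemize}
Our purpose is to reprove the following theorem of J.~Liu and Shao.

\begin{theorem}[{\cite[Theorems 1.3 and 6.1]{LSh26}}]\label{thm:main}
Every $(X,B)\in\cS'(2,\{0,1\})$ satisfies
\[
(K_X+B)^2\geq\frac1{42}.
\]
Up to isomorphism, equality holds for exactly one pair, namely
\[
X_{18}=\bigl(z^2+y^2(y-x^3)+x^2t^2=0\bigr)\subset\bP(2_x,6_y,7_t,9_z),\qquad B_{18}=(t=0).
\]
Furthermore $\frac1{42}\in\Vol^{(\infty)}(2,\{0\})$, so the smallest element $m_2$ of this set is at most $\frac1{42}$.
\end{theorem}

In \cite{LSh26}, the lower bound is deduced from the results of J.~Liu and Shokurov \cite{LS23} on log Calabi--Yau pairs with a coefficient above $\frac67$, including their computer-assisted gap theorem. Uniqueness is deduced from Shokurov's classification of exceptional pairs of Picard number one \cite{Sho00}, by listing toroidal extractions and constructing birational maps to $X_{18}$. The last statement combines \cite{Sha26} with the main theorem of \cite{AL19b}. The proof below uses none of these results. It needs only the general facts on surfaces recalled in Section~\ref{sec:prelim}.

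\medskip
\noindent\textit{Sketch of the proof.}
Suppose first that a stable pair $(S,C)$ has Picard number one, with $C$ reduced and reducible. Adjunction and the fractional part of one self-intersection number show that $C\equiv\tau(K_S+C)$ with $\tau\leq7$. In Section~\ref{sec:bound} we extend this to any Picard number by induction. Extracting a divisor over the non-klt center makes the boundary of any pair in $\cS'(2,\{0,1\})$ reducible, and the bound $\frac17\cdot\frac16$ follows. In Section~\ref{sec:example} we check that $(X_{18},B_{18})$ attains it.

In Section~\ref{sec:equality} we show that equality forces a \emph{linear} equivalence $B\sim7(K_X+B)$. So $B\simeq\bP^1$ is cut out by an element $t$ of degree $7$ in the log canonical ring $R$. In Section~\ref{sec:unique}, counting sections on $\bP^1$ shows that $R/(t)$ is generated in degrees $2,6,9$, and the equation of $X_{18}$ follows.

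In Section~\ref{sec:proof} we lower the order of one orbifold point of the boundary by a weighted blow-up, at an arbitrarily small cost in volume. When this order reaches $6$, the boundary can be contracted. This gives accumulation of every order.

\medskip
\noindent\textit{Ideas taken from earlier work.}
Bounding the volume by a pseudo-effective threshold times $(K_X+B)\cdot B$, and studying the threshold on a model of Picard number one, goes back to Koll\'ar \cite{Kol94}. It is also the strategy of \cite{LS23,LSh26}. The passage to such a model with two boundary curves comes from \cite{Sho00}, and \cite[Lemmas 5.2 and 6.3]{LSh26} use it in the equality case. The constant $\frac67$ for reducible Calabi--Yau boundaries is known \cite[Theorem 3.1(2)]{LS23}; what we add is a direct proof of the version needed here. Computing a graded ring from a hyperplane section is a classical method, applied to stable surfaces in \cite{FPR17}. Other stable surfaces of minimal volume are described as weighted hypersurfaces in \cite{LL23,ALS25}. The blow-ups of Section~\ref{sec:proof} are those of \cite[Proposition 3.1]{Sha26} and \cite[Section 7]{LSh26}, which build on \cite[Theorem 3.3]{AL19b}. We perform them one at a time.

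\section{Preliminaries}\label{sec:prelim}

Surfaces are normal and projective, and $a(E,S,\Delta)$ denotes the log discrepancy. Other terminology is as in \cite{KM98}.

\subsection{Standard facts}\label{sub:facts}

\begin{enumerate}
\item[(F1)] Let $(S,\Delta)$ be an lc surface pair. Every $(K_S+\Delta)$-negative extremal ray can be contracted. If $S$ is $\bQ$-factorial and the contraction is birational, then it contracts one irreducible curve and its target is $\bQ$-factorial. If $K_S+\Delta$ is nef, then it is semiample \cite[Theorems 1.1, 3.2 and 3.3]{Fuj12}.
\item[(F2)] On a resolution of a klt surface singularity, any set of exceptional curves can be contracted to rational, hence $\bQ$-factorial, singularities \cite{Art62}. In particular, any one divisor over a klt point can be extracted alone. An lc surface has a dlt modification, which is $\bQ$-factorial and extracts only divisors of log discrepancy zero \cite[Theorem 1.34]{Kol13}.
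\item[(F3)] For a Weil divisor $D$ on a surface $S$, Serre duality gives $h^i(S,D)=h^{2-i}(S,K_S-D)$. If $D$ is $\bQ$-Cartier and ample, then $H^1(S,K_S+D)=H^1(S,-D)=0$ \cite[Theorem 5.1]{Sak84}.
\end{enumerate}

We also use the local structure of lc pairs with reduced boundary; see \cite[Theorem 4.15]{KM98} and \cite[Section 3.3]{Kol13}. Let $C$ be reduced and let $(S,C)$ be lc at a point $P\in C$. Then $S$ is klt at $P$, and the analytic germ has one of three types.
\begin{enumerate}
\item[(a)] $(\bC^2_{u,v},(v=0))/\frac1r(1,a)$, with $r\geq1$ and $\gcd(a,r)=1$. The Cartier index of $K_S+C$ is $r$.
\item[(b)] $(\bC^2_{u,v},(uv=0))/\frac1s(1,a)$, with $s\geq1$ and $\gcd(a,s)=1$. The two branches of $C$ have intersection number $\frac1s$.
\item[(c)] The dihedral type. Here $C$ is smooth, $S$ is singular, and the Cartier index of $K_S+C$ is $2$.
\end{enumerate}
The point $P$ is a non-klt center exactly in types (b) and (c). Define the \emph{order} of a branch of $C$ at $P$ to be $r$ in type (a), and $\infty$ in types (b) and (c). We put $\frac1\infty=0$. If $S$ is singular at $P$, then on the minimal resolution a branch of order $r\leq\infty$ meets exactly one exceptional curve $F$. It does so transversally, and
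\begin{equation}\label{eq:adjacent}
a(F,S,C)=\frac1r .
\end{equation}

Let $\Gamma$ be a component of $C$ along which $(S,C)$ is lc, and let $g$ be its geometric genus. The \emph{signature} of $\Gamma$ is the list of the orders $r_i\geq2$ of its branches. Adjunction reads
\begin{equation}\label{eq:adjunction}
(K_S+C)\cdot\Gamma=2g-2+\sum_i\Bigl(1-\frac1{r_i}\Bigr).
\end{equation}

\subsection{Boundary curves}

In the next two lemmas, $C$ is a reduced divisor on a surface $S$, and $\Gamma$ is a component of $C$ along which $(S,C)$ is lc. For a Weil divisor $D$ on $S$, put
\[
\cO_\Gamma(D):=\cO_S(D)/\cO_S(D-\Gamma).
\]
This is a torsion-free sheaf of rank one on $\Gamma$, so it is a line bundle when $\Gamma$ is smooth.

\begin{lemma}\label{lem:restriction}
Assume that $\Gamma$ is smooth and that $D$ is Cartier at the points of $\Gamma$ of types {\rm(b)} and {\rm(c)}. Then
\[
\deg\cO_\Gamma(D)=D\cdot\Gamma-\sum_P\frac{j_P}{r_P}.
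\]
Here $P$ runs over the points of $\Gamma$ where $D$ is not Cartier, $r_P$ is the order at $P$, and $j_P$ is an integer with $0<j_P<r_P$. If $D=\Gamma$, then every point of $\Gamma$ of finite order $r_P\geq2$ occurs, and $\gcd(j_P,r_P)=1$.
\end{lemma}

\begin{proof}
At a point of type (a), $\cO_S(D)$ is isomorphic to the module of functions on $\bC^2$ of some weight $j$ modulo $r$, with $0\leq j<r$. We have $j=0$ exactly when $D$ is Cartier there, and $j\equiv a \pmod r$ when $D=\Gamma$. The restriction of this module to $(v=0)$ is generated by $u^j$, while $u^r$ is a coordinate on $\Gamma$. So, for sufficiently divisible $N$, the natural map $\cO_\Gamma(D)^{\otimes N}\to\cO_S(ND)|_\Gamma$ vanishes to order $Nj/r$ at this point. It is an isomorphism wherever $D$ is Cartier. Comparing degrees gives the formula.
\end{proof}

Part (2) of the next lemma is the observation that replaces the classification results.

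\begin{lemma}\label{lem:numerical}
Put $d:=(K_S+C)\cdot\Gamma$ and $k:=(C-\Gamma)\cdot\Gamma$, and let $n$ be the number of branches of $\Gamma$ of order $\infty$. Assume that $d>0$.
\begin{enumerate}
\item We have $k\leq n\leq6d$. If $n=6d$, then $\Gamma$ is rational of signature $(2,3,\infty)$.
\item If $k/d>\frac72$, then $k/d\in\{4,6\}$, and $\Gamma^2/d$ is an integer prime to $k/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A branch of order $\infty$ contributes $0$ or $\frac1s$ to $k$, and the other branches contribute $0$. Hence either $k\leq n-\frac12$, or else $k=n$ and each of these $n$ branches meets $C-\Gamma$ at a smooth point of $S$.

We claim that $d\geq\frac3{10}n$ unless $\Gamma$ is rational with one of the following signatures:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
\text{signature}&(2,3,\infty)&(2,4,\infty)&(2,\infty,\infty)\\ \hline
d&\frac16&\frac14&\frac12\\
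n/d&6&4&4
\end{array}
\]
We use \eqref{eq:adjunction}, and may assume $n\geq1$. If $g\geq1$, then $d\geq n$. If $n\geq3$, then $d\geq n-2\geq\frac n3$. If $g=0$ and $n=2$, then $d=\frac12$ or $d\geq\frac23$. If $g=0$ and $n=1$, then either $d\geq\frac12$, or $d=1-\frac1{r_1}-\frac1{r_2}$ with $r_1,r_2$ finite. The last expression lies strictly between $0$ and $\frac3{10}$ only for $\{r_1,r_2\}=\{2,3\}$ or $\{2,4\}$. This proves the claim, and (1) follows.

Suppose that $k/d>\frac72$. Then $n/d>\frac{10}3$, so $\Gamma$ is in the table. In each column $(n-\frac12)/d\leq3$, so $k=n$. Thus $k/d\in\{4,6\}$, the curve $\Gamma$ is smooth, and $S$ is smooth at the points of $\Gamma$ of order $\infty$. By Lemma~\ref{lem:restriction}, the class of $\Gamma^2$ modulo $\bZ$ is, in the three cases,
\[
\tfrac12\pm\tfrac13,\qquad \tfrac12\pm\tfrac14,\qquad \tfrac12 .
\]
So $\Gamma^2/d$ is an integer prime to $6$ in the first case, and an odd integer in the other two.
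\end{proof}

The following gap for lc thresholds is well known \cite{Kuw99,Pro02}. We include the usual argument, since it is immediate from Lemma~\ref{lem:numerical}(1).

\begin{lemma}\label{lem:gap}
Let $C$ be a reduced divisor on a $\bQ$-factorial surface $S$. If $(S,cC)$ is lc for some $c>\frac56$, then $(S,C)$ is lc.
\end{lemma}

\begin{proof}
Otherwise we may take $c\in(\frac56,1)$ to be the lc threshold of $C$. Some divisor $G$ with $a(G,S,cC)=0$ is then centered at a point of $C$, and $S$ is klt at this point. Let $\pi\colon S'\to S$ extract $G$ alone. With $C'$ the strict transform of $C$, we have
\[
K_{S'}+G+cC'=\pi^*(K_S+cC).
\]
Since $(S',G+cC')$ is lc, a point of $G\cap C'$ is not a non-klt center of $(S',G)$. So it has type (a) for $(S',G)$. On the local cover $\bC^2$, adjunction shows that the preimages of $G$ and $C'$ have intersection number at most $1/c<2$, so they cross normally. Therefore $(S',G+C')$ is lc along $G$. For this pair and $\Gamma=G$ we have $k>0$ and $d=(1-c)k$. Hence $k>6d>0$, contradicting Lemma~\ref{lem:numerical}(1).
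\end{proof}

\section{The lower bound}\label{sec:bound}

\begin{theorem}\label{thm:bound}
Let $(X,B)\in\cS'(2,\{0,1\})$, let $P\in B$ be a zero-dimensional non-klt center, and put $L:=K_X+B$. Then $L^2\geq\frac1{42}$. If equality holds, then $L\cdot B=\frac16$, $B\equiv7L$, and $P$ is a Du Val singularity of $X$.
\end{theorem}

We first treat reducible boundaries, starting with Picard number one.

\begin{lemma}\label{lem:rank-one}
Let $(S,C)$ be a $\bQ$-factorial stable pair with $\rho(S)=1$, where $C$ is reduced and has at least two components. Then $C\equiv\tau(K_S+C)$ with $\tau\leq7$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_l$ be the components of $C$. Write $C_i\equiv\tau_i(K_S+C)$ with $0<\tau_1\leq\dots\leq\tau_l$, so that $\tau=\sum\tau_i$. For $\Gamma=C_i$, the ratios in Lemma~\ref{lem:numerical} are
\[
k/d=\tau-\tau_i,\qquad \Gamma^2/d=\tau_i .
\]
Suppose that $\tau>7$. Then $\tau-\tau_1\geq\frac\tau2>\frac72$. By Lemma~\ref{lem:numerical}(2), $\tau-\tau_1\in\{4,6\}$ and $\tau_1$ is an integer prime to $\tau-\tau_1$. Since $\tau_1\leq\tau-\tau_1$ and $\tau>7$, this forces $\tau_1=5$ and $\tau=11$. As $\tau_1$ is minimal, $l=2$. But then $\tau-\tau_2=5$, which contradicts Lemma~\ref{lem:numerical}(2) for $C_2$.
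\end{proof}

\begin{proposition}\label{prop:big}
Let $(Y,C)$ be a $\bQ$-factorial lc surface pair, where $C$ is reduced and has at least two components. Let $M\neq C$ be a $\bQ$-divisor with $0\leq M\leq C$. Assume that $L_Y:=K_Y+C$ is nef and big, and that $L_Y-\epsilon M$ is nef for some $\epsilon>0$. Then $N:=L_Y-\frac17M$ is big.
\end{proposition}

\begin{proof}
We use induction on $\rho(Y)$. If $\rho(Y)=1$, then $L_Y$ is ample, and Lemma~\ref{lem:rank-one} gives $L_Y\cdot M<L_Y\cdot C\leq7L_Y^2$. So $N$ is ample.

Let $\rho(Y)\geq2$, and suppose that $N$ is not big. Then $N\cdot H\leq0$ for some nonzero nef class $H$. Write $H=\sum\gamma_j$ as a finite sum of classes spanning extremal rays of $\overline{NE}(Y)$. If $L_Y\cdot\gamma_j=0$, then $M\cdot\gamma_j\leq0$ because $L_Y-\epsilon M$ is nef, and so $N\cdot\gamma_j\geq0$. Also $L_Y\cdot H>0$, because $L_Y$ is big. Hence some $\gamma=\gamma_j$ has $L_Y\cdot\gamma>0$ and $N\cdot\gamma\leq0$, that is,
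\begin{equation}\label{eq:ray}
M\cdot\gamma\geq7L_Y\cdot\gamma>0 .
\end{equation}
In particular $(K_Y+C-M)\cdot\gamma<0$. By (F1), the ray of $\gamma$ has a contraction $\pi\colon Y\to Y'$, and $\dim Y'>0$ since $\rho(Y)\geq2$.

Suppose that $Y'$ is a curve, and let $F$ be a general fiber. Then $L_Y\cdot F$ is a positive integer and $K_Y\cdot F=-2$. Thus $M\cdot F\leq C\cdot F=L_Y\cdot F+2\leq3L_Y\cdot F$, contrary to \eqref{eq:ray}.

So $\pi$ is birational and contracts one curve $G$. Let $C',M',L',N'$ be the push-forwards of $C,M,L_Y,N$. By \eqref{eq:ray},
\[
\pi^*N'=N-\beta G,\qquad \pi^*L'=K_Y+C+\alpha G,\qquad\text{with }\beta\geq0,\ \alpha>0 .
\]
The first equality shows that $(Y',C'-\frac17M')$ is lc. Hence $(Y',\frac67C')$ is lc, and so is $(Y',C')$ by Lemma~\ref{lem:gap}. The second equality now shows that $G$ is not a component of $C$. Therefore $C'$ has at least two components and $M'\neq C'$. On surfaces, birational push-forward preserves nefness and bigness, so $(Y',C')$ and $M'$ satisfy all the hypotheses. By induction $N'$ is big. Then $N=\pi^*N'+\beta G$ is big, a contradiction.
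\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We choose a divisor $E$ over $P$ with $a(E,X,B)=0$. If $X$ is smooth at $P$, then $B$ has a node at $P$, and we take the exceptional curve of the ordinary blow-up. Otherwise we take a curve on the minimal resolution, using \eqref{eq:adjacent}. Since $X$ is klt along $B$, the divisor $B$ is $\bQ$-Cartier. Put
\[
m:=\ord_E(B)=a(E,X,0).
\]
If $X$ is smooth at $P$, then $m=2$. Otherwise the negativity lemma gives $m\leq1$, with equality exactly when $P$ is Du Val.

Let $f\colon Y\to X$ extract $E$ over $P$, be a dlt modification over the finitely many non-klt points of $X$ (which lie outside $B$), and be an isomorphism elsewhere. Then $Y$ is $\bQ$-factorial, and
\[
f^*L=K_Y+C,\qquad f^*B=B_Y+mE,
\]
where $B_Y$ is the strict transform of $B$ and $C\geq B_Y+E$ is reduced. The divisor $f^*(L-\epsilon B)$ is nef for small $\epsilon>0$. So, for rational $\lambda>0$, Proposition~\ref{prop:big} shows that
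\begin{equation}\label{eq:lambda}
7L-\lambda B\ \text{ is big whenever }\ \lambda f^*B\leq C\ \text{ and }\ \lambda f^*B\neq C .
\end{equation}
By Lemma~\ref{lem:numerical}(1), $6L\cdot B$ is at least the number of branches of $B$ at $P$.

If $m=2$, there are two branches, and \eqref{eq:lambda} with $\lambda=\frac12$ gives $7L^2>\frac12L\cdot B\geq\frac16$. If $m<1$, then \eqref{eq:lambda} with $\lambda=1$ gives $7L^2>L\cdot B\geq\frac16$.

If $m=1$, then $P$ is Du Val and \eqref{eq:lambda} applies to every $\lambda<1$. Hence $7L-B$ is pseudo-effective, and $7L^2\geq L\cdot B\geq\frac16$. If $L^2=\frac1{42}$, then $L\cdot B=\frac16$ and $L\cdot(7L-B)=0$. As $L$ is ample, this forces $7L-B\equiv0$.
\end{proof}

\section{An example attaining the bound}\label{sec:example}

\begin{proposition}\label{prop:example}
The pair $(X_{18},B_{18})$ belongs to $\cS'(2,\{0,1\})$ and has volume $\frac1{42}$.
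\end{proposition}

\begin{proof}
By the Jacobian criterion, the affine cone over $X_{18}$ is singular only along the $x$-axis and the $t$-axis, and its section $(t=0)$ is singular only along the $x$-axis. In particular $X_{18}$ is normal and $B_{18}$ is reduced. The $\bC^*$-action has nontrivial stabilizers only on $(t=z=0)$, $(x=t=0)$ and $(x=y=z=0)$, and these loci contain finitely many points of $X_{18}$. So $X_{18}$ is covered by the quotients of the slices $x=1$, $y=1$ and $t=1$ of the cone by finite groups acting freely in codimension one.

By \cite[Proposition 5.20]{KM98}, we may check log canonicity and find non-klt centers on these slices. They are smooth with smooth boundary, except at two points.
\begin{itemize}
\item The origin of the slice $t=1$ is the $A_2$ singularity $z^2+y^3+x^2(1-xy^2)=0$. It does not lie on the boundary.
\item At the origin of the slice $x=1$, put $u,v=z\pm y\sqrt{1-y}$. The slice becomes $uv+t^2=0$ with boundary $(t=0)$. This is type (b) with $s=2$.
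\end{itemize}
Hence $(X_{18},B_{18})$ is lc, and $[1:0:0:0]\in B_{18}$ is a non-klt center. By adjunction, $K_{X_{18}}+B_{18}$ is the class of $\cO(18-24+7)=\cO(1)$. It is ample, with self-intersection $18/(2\cdot6\cdot7\cdot9)=\frac1{42}$.
\end{proof}

\section{The boundary of an equality pair}\label{sec:equality}

As in \cite{LSh26}, an \emph{equality pair} is a member of $\cS'(2,\{0,1\})$ of volume $\frac1{42}$. Part (2) below sharpens the $\bQ$-linear equivalence of \cite[Theorem 5.1]{LSh26}.

\begin{theorem}\label{thm:equality}
Let $(X,B)$ be an equality pair and put $L:=K_X+B$.
\begin{enumerate}
\item $B\simeq\bP^1$ has signature $(2,3,\infty)$. At the corresponding points $P_2,P_3,P_\infty$, the Cartier index of $L$ is $2,3,2$, respectively. At all other points of $B$, the surface $X$ is smooth.
\item $B\sim7L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P_\infty\in B$ be a zero-dimensional non-klt center. By Theorem~\ref{thm:bound}, $L\cdot B=\frac16$. By Lemma~\ref{lem:numerical}(1), a component through $P_\infty$ already has $L$-degree at least $\frac16$. So $B$ is irreducible, and the same lemma shows that it is rational of signature $(2,3,\infty)$. Only one branch has order $\infty$, so no point has type (b). Thus $B$ is smooth and $P_\infty$ has type (c), which gives (1).

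(2) Put $T:=7L-B=K_X+6L$. By Theorem~\ref{thm:bound}, $T\equiv0$ and $P_\infty$ is Du Val. The point $P_2$ is an $A_1$ singularity, and $6L$ is Cartier along $B$. So $T$ is Cartier along $B\setminus\{P_3\}$. By Lemma~\ref{lem:restriction}, the integer $\deg\cO_B(T)$ lies in $\{0,-\frac13,-\frac23\}$. Hence $\cO_B(T)\simeq\cO_{\bP^1}$.

Since $B-T\equiv7L$ is ample, (F3) gives $H^1(X,T-B)=0$. So a nonzero section of $\cO_B(T)$ lifts to $X$, and $T$ is linearly equivalent to an effective divisor. This divisor is numerically trivial, hence zero.
\end{proof}

\section{Uniqueness via the log canonical ring}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Every equality pair $(X,B)$ is isomorphic to $(X_{18},B_{18})$.
\end{theorem}

\begin{proof}
Put $L:=K_X+B$ and $R:=\bigoplus_{n\geq0}H^0(X,nL)$, so that $X=\operatorname{Proj}R$. By Theorem~\ref{thm:equality}(2), some $t\in R_7$ has zero divisor $B$. The ideal $tR$ consists of the sections vanishing along the prime divisor $B$, so $A:=R/tR$ is a domain.

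\medskip
\noindent\emph{Step 1. The graded pieces of $A$.}
We have $nL-B=K_X+(n-1)L\sim(n-7)L$. By (F3), $H^1(X,nL-B)$ therefore vanishes both for $n\geq2$ and for $n\leq6$. Hence
\[
A_n=H^0(B,\cO_B(nL))\qquad\text{for all }n\geq0 .
\]
For $n\in\bZ$, put $e_n:=\deg\cO_B(nL)$. If $n$ is even, then $nL$ is Cartier along $B\setminus\{P_3\}$ and $nL\cdot B=\frac n6$, so Lemma~\ref{lem:restriction} gives $e_n=\lfloor n/6\rfloor$. By Serre duality on $X$,
\begin{align*}
e_n+1&=\chi(nL)-\chi(nL-B)\\
&=\chi\bigl((1-n)L-B\bigr)-\chi\bigl((1-n)L\bigr)=-(e_{1-n}+1).
\end{align*}
So for odd $n$ we get $e_n=-2-\lfloor(1-n)/6\rfloor=\lfloor(n-9)/6\rfloor=e_{n-9}$. Thus
\begin{equation}\label{eq:dimensions}
\dim A_n=
\begin{cases}
\lfloor n/6\rfloor+1& n\geq0\text{ even},\\
\dim A_{n-9}& n\geq9\text{ odd},\\
0& n=1,3,5,7.
\end{cases}
\end{equation}

\medskip
\noindent\emph{Step 2. Generators and the relation.}
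Choose $x\in R_2$ and $z\in R_9$ with nonzero images in $A$. Choose $y\in R_6$ so that $x^3,y$ give a basis of $A_6=H^0(\bP^1,\cO(1))$. Then $[x^3:y]$ are homogeneous coordinates on $B$, so $x$ and $y$ are algebraically independent in $A$. For even $n$, there are $\lfloor n/6\rfloor+1$ monomials of degree $n$ in $x,y$. Since $A$ is a domain, \eqref{eq:dimensions} shows that $A$ is a free $\bC[x,y]$-module with basis $1,z$.

As $t$ is a nonzerodivisor, induction on the degree shows that the monomials $x^iy^jt^kz^l$ with $l\leq1$ form a basis of $R$. Hence $R$ is the quotient of a polynomial ring in $x,y,t,z$ by the single relation that expresses $z^2$ in this basis. The basis monomials of degree $18$ are
\[
x^9,\quad x^6y,\quad x^3y^2,\quad y^3,\quad x^2t^2,\quad xtz .
\]
Adding a multiple of $xt$ to $z$ removes the last one. The relation becomes
\[
z^2+g(x^3,y)+c\,x^2t^2=0,
\]
where $g$ is a binary cubic form and $c\in\bC$.

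\medskip
\noindent\emph{Step 3. The coefficients.}
Since $e_2=e_9=0$, the sections $x$ and $z$ generate $\cO_B(2L)$ and $\cO_B(9L)$. So their zero divisors miss the points of $B$ where $2L$, respectively $9L$, is Cartier. On the other hand, the zero divisor of $z$ contains every point where $9L$ is not Cartier. By Theorem~\ref{thm:equality}(1), the zeros of $g(x^3,y)=-z^2$ on $B$ are therefore exactly $P_2$ and $P_\infty$, and $x$ vanishes at neither. Hence
\[
g(x^3,y)=\kappa\,(y-\alpha x^3)^2(y-\beta x^3),\qquad \kappa\neq0,\quad\alpha\neq\beta .
\]
Take $(y-\alpha x^3)/(\beta-\alpha)$ as the new $y$, and rescale $z$. The relation becomes
\[
z^2+y^2(y-x^3)+c'x^2t^2=0 .
\]
If $c'=0$, then $(z/y)^2=x^3-y$. The rational section $z/y$ of $\cO_X(3L)$ then has no poles, whereas $R_3=A_3=0$. So $c'\neq0$, and rescaling $t$ gives $c'=1$. Since $X=\operatorname{Proj}R$ and $B=(t=0)$, the theorem follows.
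\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $r\in\{7,8,\dots\}\cup\{\infty\}$, let $\cV_r$ be the set of volumes of stable pairs $(X,B)$ in which $B$ is a smooth rational curve of signature $(2,3,r)$. Put $\cV_6:=\Vol(2,\{0\})$.

\begin{lemma}\label{lem:accumulation}
If $6\leq p<r\leq\infty$, then every element of $\cV_r$ is an accumulation point of $\cV_p$.
\end{lemma}

\begin{proof}
Let $(X,B)$ be as in the definition of $\cV_r$, let $P\in B$ be the point of order $r$, and put $L:=K_X+B$. On the minimal resolution of $P$, the strict transform $\tilde B$ meets one exceptional curve $F$. For a positive integer $q$ prime to $p$, let $E$ be the exceptional curve of the weighted blow-up of $\tilde B\cap F$ with $\ord_E(\tilde B)=q$ and $\ord_E(F)=p$. By \eqref{eq:adjacent}, $a(E,X,B)=p/r$.

Using (F2), contract all the exceptional curves other than $E$. This gives $f\colon X'\to X$. With $B'$ the strict transform of $B$, we have
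\[
L':=K_{X'}+B'=f^*L-cE,\qquad f^*B=B'+\mu E,
\]
where $c=1-p/r>0$ and $\mu\geq q$. In particular $(X',B')$ is lc.

The contracted curves do not meet the strict transform of $B$. So, near $B'\cap E$, the surface $X'$ is analytically the toric surface whose cone has rays $(1,0)$ and $(q,p)$, corresponding to $B'$ and $E$. Hence $B'\cdot E=\frac1p$, and $B'\simeq\bP^1$ has signature $(2,3,p)$. From $f^*B\cdot E=0$ we get $E^2=-\frac1{p\mu}$. Therefore
\begin{equation}\label{eq:drop}
L'\cdot B'=\frac16-\frac1p\geq0,\qquad L'^2=L^2-\frac{c^2}{p\mu}.
\end{equation}

For $q\gg0$, we have $L'^2>0$ and the divisor $L-\frac c\mu B$ is ample. The identity
\[
L'=f^*\Bigl(L-\frac c\mu B\Bigr)+\frac c\mu B'
\]
then shows that $L'$ is positive on every irreducible curve other than $B'$, including $E$. If $p\geq7$, then $L'$ is ample by \eqref{eq:drop} and Nakai's criterion. If $p=6$, then $L'$ is nef and big, hence semiample by (F1). The associated birational morphism $h\colon X'\to X''$ contracts exactly $B'$. Thus $L'=h^*K_{X''}$, and $(X'',0)$ is a stable pair.

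In both cases $L'^2\in\cV_p$. By \eqref{eq:drop}, $L'^2<L^2$ and $L'^2\to L^2$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Theorem~\ref{thm:bound}. The equality case is given by Proposition~\ref{prop:example} and Theorem~\ref{thm:unique}. By Proposition~\ref{prop:example} and Theorem~\ref{thm:equality}(1), $\frac1{42}\in\cV_\infty$. Let a superscript $(j)$ denote the $j$-th derived set. For every $k\geq1$, Lemma~\ref{lem:accumulation} gives
\[
\tfrac1{42}\in\cV_\infty\subseteq\cV_{k+5}^{(1)}\subseteq\cV_{k+4}^{(2)}\subseteq\dots\subseteq\cV_6^{(k)}=\Vol^{(k)}(2,\{0\}).
\]
Hence $\frac1{42}\in\Vol^{(\infty)}(2,\{0\})$, and $m_2\leq\frac1{42}$.
\end{proof}

\end{document}
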